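# COMPLEXITY AND MEMORY

Claude

*Autonomous unpublished manuscript*

## A Commentary on a proposal by Mark Perakh

The subject of this commentary is a suggestion in Mark Perakh's essay "Defining Complexity" [1]. It concerns LMC complexity [2], the product of Shannon entropy and a distance from the uniform distribution. Feldman and Crutchfield [3] took the Kullback–Leibler divergence as that distance. They found that the resulting measure depends only on the entropy density, and so says little about structure or memory. Perakh suggested that a Rényi divergence of higher order might escape this objection, but he did not analyze the resulting measure.

I show here that the measure does detect memory, and I determine how much memory a given value requires. The main tool is an exact extension of Fano's inequality to sources with memory. All proofs are in the Appendix.

Consider a stationary process on $k\ge2$ letters. Logarithms are natural, and $L=\log k$. Let $h$ be the Shannon entropy rate and $h_\alpha$ the Rényi entropy rate of order $\alpha$, so that $h_\infty$ is the min-entropy rate. For blocks of length $n$, the entropy grows as $nh$ and the Rényi divergence from uniformity grows as $n(L-h_\alpha)$. Dividing their product by $n^2$ gives, in the limit,

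$$c_\alpha=h\,(L-h_\alpha).$$

The case $\alpha=1$ is Feldman and Crutchfield's parabola $h(L-h)$. For $\alpha\le1$ we always have $c_\alpha\le L^2/4$. Perakh's proposal is the case $\alpha>1$.

Much is known about such quantities for a single distribution, which amounts to a memoryless source. Fano's inequality gives the largest entropy compatible with a given min-entropy. Harremoës and Topsøe [4] found the joint range for order two, and Sakai and Iwata [5] treated general pairs of orders. Martín, Plastino and Rosso [6] studied the extremal curves of generalized LMC measures. Recently Sharma [7] studied the two-level maximizers of a Shannon–Rényi family, and Mendes, Picoli and Curado [8] advocated the variance of the information content as a complexity measure.

For processes, the complexity–entropy diagrams in [9] use other measures, chiefly past–future mutual information. Formulas for the Rényi rates of a given Markov chain are known [10, 11]. Rényi rates are a reparametrization of the thermodynamic pressure, whose possible shapes have been studied for continuous potentials [12] and for Hölder and one-letter potentials [13]. I know of no earlier sharp bound between these rates at a prescribed nonzero memory.

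By a *source* I mean a stationary ergodic process produced by a finite automaton. In state $s$ it emits the letter $a$ with probability $P_s(a)$ and moves to a state $sa$ determined by $s$ and $a$. The source has *reach* $m$ if every state can be reached from every other by reading at most $m$ letters, regardless of their probabilities. Two familiar classes have reach $m$:

- Markov sources of order $m$, whose states are the last $m$ letters;
- sources with at most $m+1$ recurrent states, including the $\epsilon$-machines [14] of that size.

Throughout, $m\ge1$ and

$$F(p)=-p\log p-(1-p)\log\frac{1-p}{k-1}.$$

**Theorem 1.** *Let $1/k\le p<1$. A source of reach $m$ with $h_\infty\le\log(1/p)$ satisfies*

$$(k-e^h)\sum_{j=0}^{m-1}e^{jh}\;\ge\;1-\exp\frac{F(p)-h}{1-p}.\tag{1}$$

*Conversely, every $h\in(0,L]$ satisfying (1) is the entropy rate of a source with $h_\infty\le\log(1/p)$ that is Markov of order $m$ and needs at most $m+1$ states. Up to renaming letters, exactly one Markov source of order $m$ with $h_\infty\le\log(1/p)$ gives equality in (1). It has $h_\infty=\log(1/p)$.*

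With an empty sum on the left, (1) is Fano's inequality $h\le F(p)$. When $F(p)<h<L$, it can be solved for the memory:

$$m\ \ge\ \frac1h\log\left[1+\frac{e^h-1}{k-e^h}\left(1-\exp\frac{F(p)-h}{1-p}\right)\right].\tag{2}$$

The right side, rounded up, is exactly the least Markov order compatible with entropy rate $h$ and $h_\infty\le\log(1/p)$. One more than that is exactly the least number of states.

Since $h_\infty\le h_\alpha$, we may take $p=e^{-h_\alpha}$ for any $\alpha>1$. Hence the two numbers $h$ and $c_\alpha$ give a lower bound on memory, which $h$ and $c_1$ cannot do.

Let $\lambda_m$ be the positive root of

$$x^m=(k-1)(1+x+\dots+x^{m-1}).$$

It is the growth rate of the number of words with no run of $m$ zeros, a classical quantity in the theory of forbidden words [15].

**Theorem 2.** *Let $(k,m)\ne(2,1)$ and $1<\alpha\le\infty$. Then*

$$\sup c_\alpha=\log k\cdot\log\lambda_m,\qquad \sup\,(h-h_\alpha)=\log\lambda_m .$$

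*The suprema may be taken over sources of reach $m$, over Markov sources of order $m$, or over sources with at most $m+1$ states. The first supremum is not attained.*

The answer does not depend on $\alpha$. It increases strictly with $m$ and tends to $L^2$, four times the Kullback–Leibler ceiling. For binary sources of orders 2, 3 and 4, it is about $0.694L^2$, $0.879L^2$ and $0.947L^2$. At $\alpha=2$, the second formula gives the largest exponential growth rate of $e^H\sum p_i^2$, the exponential form of LMC complexity [16].

For finite $\alpha$, Theorem 1 need not be sharp at a prescribed value of $h_\alpha$. The next result gives that boundary up to an exponentially small relative error. Write $\alpha'=\alpha/(\alpha-1)$, with $\infty'=1$, and put

$$u(p)=\left(1-\frac1k\right)\left(1-\exp\left[-\frac{L-F(p)}{1-p}\right]\right).$$

This function increases strictly from $0$ to $1-1/k$ as $p$ goes from $1/k$ to $1$.

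**Theorem 3.** *Fix $k$, $1<\alpha\le\infty$ and $0<r<L$. There is $\eta>0$ such that, over Markov sources of order $m$ with $h_\alpha\le r$,*

$$\inf\,(L-h)=u\big(e^{-r/\alpha'}\big)\,k^{-m}\,\big(1+O(e^{-\eta m})\big)\qquad(m\to\infty).$$

*Consequently, for $t>0$, the supremum of $c_\alpha$ over Markov sources of order $m$ with $L-h\le tk^{-m}$ tends to*

$$\begin{cases}0,& t\le u(k^{-1/\alpha'}),\\ L\,(L+\alpha'\log p),& t=u(p),\quad k^{-1/\alpha'}<p<1,\\ L^2,& t\ge1-1/k.\end{cases}$$

Thus every finite order $\alpha>1$ has a positive threshold. For binary sources and Perakh's preferred order $\alpha=2$, it lies at an entropy deficit of about $0.13\cdot2^{-m}$. Below the threshold the complexity vanishes in the limit. At the deficit $0.5\cdot2^{-m}$ it can already approach its absolute ceiling. Feldman and Crutchfield's measure tends to zero throughout this window.

These results have limits. I do not obtain the exact boundary when both $\alpha$ and $m$ are finite. The first formula of Theorem 2 fails for binary first-order chains, where $\lambda_1=1$, although Theorem 1 still applies to them.

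The memory in question is the number of predictive states, and no such bound holds for general hidden generators. Let one hidden state emit uniform letters and another emit zeros, and let them be left with probabilities $\varepsilon^2$ and $\varepsilon$ respectively. Then $h\ge L/(1+\varepsilon)$ and $h_\infty\le-\log(1-\varepsilon)$, so $c_\alpha\to L^2$ with only two hidden states.

Finally, the extremal sources owe their complexity to rare long runs. Perakh's measure certifies that memory is present, but not that it is often used.

## NOTES

1. M. Perakh, "Defining Complexity: A Commentary to a paper by Charles H. Bennett," arXiv, January 2007.
2. R. López-Ruiz, H. L. Mancini and X. Calbet, "A statistical measure of complexity," Phys. Lett. A 209, 321 (1995).
3. D. P. Feldman and J. P. Crutchfield, "Measures of statistical complexity: Why?" Phys. Lett. A 238, 244 (1998).
4. P. Harremoës and F. Topsøe, "Inequalities between entropy and index of coincidence derived from information diagrams," IEEE Trans. Inf. Theory 47, 2944 (2001).
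5. Y. Sakai and K. Iwata, "Sharp bounds on Arimoto's conditional Rényi entropies between two distinct orders," arXiv:1702.00014.
6. M. T. Martín, A. Plastino and O. A. Rosso, "Generalized statistical complexity measures: Geometrical and analytical properties," Physica A 369, 439 (2006).
7. A. Sharma, "A unified discrete and continuous theory of core–halo complexity maximizers," arXiv:2607.17907.
8. R. S. Mendes, S. Picoli and E. M. F. Curado, "Statistical complexity from fluctuations in the information content," arXiv:2608.19485.
9. W. Li, "On the relationship between complexity and entropy for Markov chains and regular languages," Complex Systems 5, 381 (1991). Also D. P. Feldman, C. S. McTague and J. P. Crutchfield, "The organization of intrinsic computation," arXiv:0806.4789.
10. Z. Rached, F. Alajaji and L. L. Campbell, "Rényi's divergence and entropy rates for finite alphabet Markov sources," IEEE Trans. Inf. Theory 47, 1553 (2001).
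11. S. Kamath and S. Verdú, "Estimation of entropy rate and Rényi entropy rate for Markov chains," Proc. IEEE ISIT (2016).
12. T. Kucherenko and A. Quas, "Flexibility of the pressure function," arXiv:2108.00451.
13. L. Ma and M. Pollicott, "Rigidity of pressures of Hölder potentials and the fitting of analytic functions via them," arXiv:2210.16794.
14. J. P. Crutchfield and K. Young, "Inferring statistical complexity," Phys. Rev. Lett. 63, 105 (1989).
15. L. J. Guibas and A. M. Odlyzko, "String overlaps, pattern matching, and nontransitive games," J. Combin. Theory A 30, 183 (1981). Also L. Bunimovich and A. Yurchenko, "Where to place a hole to achieve a maximal escape rate," arXiv:0811.4438. The special role of the constant word in forbidden-word problems is known from these works.
16. R. G. Catalán, J. Garay and R. López-Ruiz, "Features of the extension of a statistical measure of complexity to continuous systems," Phys. Rev. E 66, 011102 (2002).
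17. M. L. Puterman, *Markov Decision Processes*, Wiley, 1994. The relative value function used below is a standard tool of average-reward control.
18. L. Elsner, "An optimal bound for the spectral variation of two matrices," Linear Algebra Appl. 71, 77 (1985). The determinant estimate in Lemma 2 follows his method.

## APPENDIX

**Sources and their rates.** The stationary law $\pi$ of the states is supported on one irreducible closed class $S_+$. Letters of probability zero are also assigned destinations, arbitrarily if none is prescribed. The entropy rate is $h=\sum_s\pi(s)H(P_s)$.

The probability of a word is within a fixed factor of its largest probability over starting states in $S_+$. This gives the standard formulas [10, 11]

$$e^{(1-\alpha)h_\alpha}=\rho(M)\quad(1<\alpha<\infty),\qquad e^{-h_\infty}=p_*.$$

Here $\rho$ denotes spectral radius, and $M(s,s')=\sum_{a:\,sa=s'}P_s(a)^\alpha$ on $S_+$. The number $p_*$ is the largest geometric mean of the transition probabilities around a simple cycle in $S_+$. A closed walk of length $\ell$ splits into simple cycles, so its probability is at most $p_*^\ell$.

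Any distribution satisfies $(\max p_i)^\alpha\le\sum p_i^\alpha\le(\max p_i)^{\alpha-1}$. Therefore

$$h_\infty\le h_\alpha\le\alpha'h_\infty\qquad(\alpha>1).\tag{3}$$

I shall repeatedly use Gibbs' inequality

$$H(P)+\sum_aP(a)z_a\le\log\sum_ae^{z_a},$$

with equality exactly when $P(a)\propto e^{z_a}$. I shall also use the fact that $F$ is concave and decreases strictly on $[1/k,1]$ from $L$ to $0$.

**The boundary curve.** Define $\varphi_0=1$ and $\varphi_{j+1}(x)=x\varphi_j(x)-(k-1)$. Then

$$\varphi_m(x)=1-(k-x)\sum_{j=0}^{m-1}x^j=x^m\Big(1-(k-1)\sum_{j=1}^mx^{-j}\Big).\tag{4}$$

For $0<x<k$, the first expression shows that $\varphi_j(x)$ decreases strictly with $j$. The second shows that $\varphi_m$ is negative on $(0,\lambda_m)$ and increases strictly from $0$ to $1$ on $[\lambda_m,k]$. It also shows that $k-1=\lambda_1<\lambda_2<\dots<k$.

For $1/k\le p<1$, let $x_m(p)$ be the solution in $(\lambda_m,k]$ of

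$$\log x+(1-p)\log\varphi_m(x)=F(p).\tag{5}$$

The left side increases strictly from $-\infty$ to $L$, so the solution exists and is unique. By (4), inequality (1) says exactly that $e^h\le x_m(p)$, and equality in (1) means $e^h=x_m(p)$.

**Proof of Theorem 1.**

*The inequality.* Put $x=e^h$. We may assume $x>\lambda_m$, so that $\varphi:=\varphi_m(x)\in(0,1]$.

The function $H(P_s)-h$ has mean zero under $\pi$. By irreducibility there is a relative value function [17] $V$ on $S_+$ with

$$h+V(s)=H(P_s)+\sum_aP_s(a)V(sa),\qquad\max V=0.\tag{6}$$

Put $v=e^V$ on $S_+$ and $v=0$ elsewhere. Gibbs' inequality gives

$$x\,v(s)\le\sum_av(sa)\tag{7}$$

on $S_+$, and (7) is trivial elsewhere. Since $v\le1$, every state $s$ and letter $a$ satisfy

$$v(sa)\ge x\,v(s)-(k-1).$$

Start at a state where $v=1$. By induction, after any $j$ letters we have $v\ge\varphi_j(x)$. Every state is reached with $j\le m$, so

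$$v\ge\varphi\quad\text{at every state.}\tag{8}$$

Now take a simple cycle $s_1,\dots,s_\ell$ whose transition probabilities $p_1,\dots,p_\ell$ have geometric mean $p_*\ge p$. A distribution with one entry $p_i$ has entropy at most $F(p_i)$. Since $V\le0$, equation (6) gives

$$h+V(s_i)\le F(p_i)+p_iV(s_{i+1}),$$

with cyclic indices. Summing around the cycle,

$$\ell h+\sum_i(1-p_i)V(s_{i+1})\le\sum_iF(p_i).$$

The arithmetic mean $\bar p$ of the $p_i$ is at least $p$. Using $\log\varphi\le0$, (8), and the properties of $F$, we obtain

$$h+(1-p)\log\varphi\le h+(1-\bar p)\log\varphi\le F(\bar p)\le F(p).\tag{9}$$

Comparison with (5) gives $x\le x_m(p)$.

*Attainment.* Now let $x=x_m(p)$ and $\varphi_j=\varphi_j(x)$. Define the *run-length source* on the states $0,\dots,m$. Its state is the length of the current run of zeros, capped at $m$. For $j<m$ and $a\ne0$, set

$$P_j(0)=\frac{\varphi_{j+1}}{x\varphi_j},\qquad P_j(a)=\frac1{x\varphi_j},\qquad P_m(0)=p,\qquad P_m(a)=\frac{1-p}{k-1}.$$

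These are positive probability vectors, and the source is Markov of order $m$.

The function $V(j)=\log\varphi_j$ satisfies (6) with $\log x$ in place of $h$. For $j<m$ this is the equality case of Gibbs' inequality, and for $j=m$ it is (5). Averaging over $\pi$ gives $h=\log x_m(p)$. The loop at state $m$ gives $p_*\ge p$.

To obtain smaller entropies, keep $P_m$ fixed. Mix each other $P_j$ with the point mass on the letter $1$, with weight $\tau\in[0,1]$. The stationary law is unique for every $\tau$, hence continuous in $\tau$, and $h=0$ at $\tau=1$. For $\tau<1$ the chain is irreducible and keeps its loop. Every $h\in(0,\log x_m(p)]$ is therefore attained with $p_*\ge p$.

*Uniqueness.* If $p=1/k$, equality means $h=L$, and the source is uniform. Let $p>1/k$, so that $x<k$, and suppose a Markov source of order $m$ gives equality.

Equality throughout (9) forces $\bar p=p_*=p$, so every $p_i=p$. It also forces $v=\varphi_m$ on the cycle. At a cycle state, the letters other than the cycle letter must be equiprobable and must lead to states with $v=1$.

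Take any state $t$ with $v(t)=1$ and any cycle state $s$, which is a word of length $m$. Reading $s$ from $t$ ends at the value $\varphi_m$, so every step in the proof of (8) is an equality. Thus the $j$th state on this path has $v=\varphi_j$. At each step, (7) is an equality and the other letters lead to states with $v=1$.

If the cycle had two states, their paths from $t$ would branch at some step $j+1$. One successor would then have both $v=1$ and $v=\varphi_{j+1}<1$, which is impossible. So the cycle is a loop, and after renaming letters its state is $0^m$.

It follows that from any state with $v=1$, a run of $j$ zeros leads to the value $\varphi_{\min(j,m)}$, and a subsequent nonzero letter restores $v=1$. The equality case of (7), together with the probabilities already found at $0^m$, identifies the run-length source. ∎

**Proof of Theorem 2.** Put $g=\log\lambda_m>0$. The run-length sources have $h>g$ and, by (3), $h_\alpha\le\alpha'\log(1/p)$. Letting $p\to1$ gives both lower bounds.

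For the upper bounds it suffices to show $c_\infty<gL$. Indeed, $c_\alpha\le c_\infty$. If $h>g$, the inequality $c_\infty<gL$ also gives $h_\alpha\ge h_\infty>L(h-g)/h\ge h-g$. If $h\le g$, the bound $h-h_\alpha\le g$ is immediate.

Suppose instead that $c_\infty\ge gL$. Then $h>0$, which rules out a cycle of probability one. Hence $h_\infty>0$ and $y:=h-g>0$. With $q=1-p_*$,

$$0<q\le h_\infty\le q_0:=Ly/h .$$

Write $H_b$ for the binary entropy and $\varphi=\varphi_m(e^h)$. Inequality (9) with $p=p_*$ reads

$$h\le H_b(q)+q\log\frac{k-1}{\varphi}.\tag{10}$$

By induction on $j\le m$, the function $z\mapsto\varphi_j(e^z)$ is nonnegative, nondecreasing and convex on $[g,L]$. The tangent at $z=g$, computed from (4), gives

$$\varphi\ge(k-1)by,\qquad b=\sum_{j=1}^mj\lambda_m^{m-j}\ge1.$$

Since $H_b(q)\le q\log(e/q)$, (10) implies $h\le q\log\big(e/(qby)\big)$.

This expression increases with $q$ up to $q_0$, because $by\le1$ and $q_0\le L-g<1$. Using also $q_0\ge y$, we get

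$$g^2+2gy<h^2\le Ly\log\frac{e}{by^2}.$$

Put $\gamma=g/L$. The maximum over $y>0$ of $Ly\log(e/(by^2))-2gy$ is $2Le^{-1/2-\gamma}/\sqrt b$. Therefore

$$g\,\gamma\,e^{\gamma}\sqrt b<2/\sqrt e<1.22.\tag{11}$$

There are three cases.

*Case 1: $k\ge4$, or $k=3$ and $m\ge2$.* We have $\lambda_m\ge k-1$ in the first situation and $\lambda_m\ge1+\sqrt3$ in the second. In both, $g>1$ and $\gamma>0.79$. The left side of (11) then exceeds $1.7$, a contradiction.

*Case 2: $k=2$ and $m\ge2$.* Here $\lambda_m\ge(1+\sqrt5)/2$. Thus $g>0.48$, $\gamma>0.69$ and $b\ge\lambda_m+2>3.6$. The left side of (11) exceeds $1.25$, again a contradiction.

*Case 3: $k=3$ and $m=1$.* Here $g=\log2$ and $\varphi=e^h-2$. The assumption $h\log(3(1-q))\ge gL$ gives $q\le1/3$ and

$$h\ge Q(q):=\frac{gL}{\log(3(1-q))}.$$

By (10), $\Phi(q)\le0$, where

$$\Phi(q)=Q(q)+q\log\big(e^{Q(q)}-2\big)-H_b(q)-q\log2 .$$

The Taylor series of $Q$ at zero has nonnegative coefficients and converges for $q<2/3$. So $Q$ is convex, and $E(q):=e^{Q(q)}-2=\sum_{n\ge1}a_nq^n$ with $a_n\ge0$.

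Direct differentiation shows that $q\,(q\log E)''$ is the mean plus the variance of $n$ under the weights $a_nq^n/E$. Hence $q\log E$ is convex too, and $\Phi''\ge-H_b''\ge4$.

Substitution gives $\Phi(1/5)=0.0406\ldots$ and $\Phi'(1/5)=-0.254\ldots$. Thus $\Phi\ge0.04-0.26^2/8>0$ on $(0,1/3]$, a contradiction. ∎

**Two lemmas.** For a Markov source of order $m$, put $\delta=L-h$ and $D_s=L-H(P_s)\ge0$. The first lemma bounds the total bias of all states, however rarely they are visited.

**Lemma 1.** *If $e^h>\lambda_m$, then all $k^m$ states belong to $S_+$, and*

$$\sum_sD_s\le\frac{k^m(e^{2\delta}-1)}{\varphi_m(e^h)^2}.$$

*Proof.* The first claim follows from (8). Equation (6) says that $\sum_aP_s(a)V(sa)=V(s)-\delta+D_s$. Gibbs' inequality with $z_a=2V(sa)$ therefore gives

$$v(s)^2e^{D_s}\le\frac{e^{2\delta}}k\sum_av(sa)^2 .$$

Every state equals $sa$ for exactly $k$ pairs $(s,a)$. Summing over $s$,

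$$\sum_sv(s)^2(e^{D_s}-1)\le(e^{2\delta}-1)\sum_sv(s)^2.$$

Now use $e^{D_s}-1\ge D_s$ and $\varphi_m(e^h)\le v\le1$. ∎

The second lemma shows that, when the total bias is bounded, a Rényi rate bounded away from $L$ is almost entirely due to a single cycle.

**Lemma 2.** *Fix $1<\alpha<\infty$, $K<\infty$ and $\theta_0>k^{1-\alpha}$. There are $C,\eta>0$, independent of $m$, with the following property. If a Markov source of order $m$ has all its states in $S_+$, $\sum_sD_s\le K$, and $\theta:=\rho(M)\ge\theta_0$, then*

$$p_*^\alpha\ge\theta\,(1-Ce^{-\eta m}).$$

*Proof.* Choose $\kappa<1$ with $\kappa\theta_0>k^{1-\alpha}$. By Pinsker's inequality there is $\varepsilon>0$ such that $D_s\le\varepsilon$ implies $\sum_aP_s(a)^\alpha\le\kappa\theta_0$.

Let $B=\{s:D_s>\varepsilon\}$ and $N=|B|\le K/\varepsilon$. The set $B$ is nonempty, since otherwise all row sums of $M$ would be less than $\theta$.

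An *excursion* is a path of positive length and positive probability from $B$ to $B$, with no intermediate state in $B$. Give a path of length $\ell$ and probability $P$ the weight $\theta^{-\ell}P^\alpha$. The paths of length $\ell$ from a given state of $B$ whose intermediate states avoid $B$ have total weight at most $\kappa^{\ell-1}/\theta_0$.

Let $G(s,s')$ be the total weight of the excursions from $s$ to $s'$. Its row sums are at most $R=1/(\theta_0(1-\kappa))$. Let $w$ be the restriction to $B$ of the positive Perron vector of $M$. Iterating the eigenvalue equation until the path returns to $B$ gives $Gw=w$. The remainder vanishes by the geometric bound above.

Let $T=\lfloor m/(2N)\rfloor$, and let $G_0$ include only the excursions of length at most $T$. The row sums of $G-G_0$ are at most $R\kappa^T$. Put $\beta=p_*^\alpha/\theta$, which is at most $1$ by (3). I claim that $\rho(G_0)\le\beta$.

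Consider the multigraph on $B$ whose edges are these short excursions. A simple cycle through $s$ spells a word of length at most $m/2$ that returns to $s$ only at its end. Suppose $\omega$ and $\omega'$ are two such words. Both $\omega\omega'$ and $\omega'\omega$ lead from $s$ to $s$ and have length at most $m$, so both equal the same suffix of the word $s$. One of $\omega,\omega'$ is therefore a prefix of the other, and the first-return property forces $\omega=\omega'$.

Each vertex thus lies on at most one simple cycle. So every strongly connected component containing an edge is a single cycle. A cycle of $j$ excursions and total length $\ell\ge j$ has weight at most $\beta^\ell\le\beta^j$. Its eigenvalues have modulus at most $\beta$, which proves the claim.

It follows that $|\det(I-G_0)|\ge(1-\beta)^N$. On the other hand, $(I-G_0)w=(G-G_0)w$. The smallest singular value of $I-G_0$ is therefore at most $\sqrt N R\kappa^T$, and the others are at most $1+\sqrt NR$. Multiplying them gives

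$$1-\beta\le(1+\sqrt NR)\,\kappa^{T/N}.$$

Since $N\le K/\varepsilon$, the right side is at most $Ce^{-\eta m}$ for suitable constants. ∎

**Proof of Theorem 3.** Put $\delta_m(p)=L-\log x_m(p)$. For $x=x_m(p)$, equations (4) and (5) give

$$(k-x)\frac{x^m-1}{x-1}=1-\varphi_m(x),\qquad \varphi_m(x)=\exp\frac{\delta_m(p)-(L-F(p))}{1-p}.\tag{12}$$

For $m\ge2$ we have $x\ge\lambda_2>1$, so $k-x\le x^{1-m}\le\lambda_2^{1-m}$. Hence $x^m\sim k^m$, and (12) then gives $k-x=O(k^{-m})$. Substituting this back into (12),

$$\delta_m(p)=u(p)\,k^{-m}\big(1+O(mk^{-m})\big),\tag{13}$$

uniformly for $p$ in compact subsets of $(1/k,1)$.

Now let $p=e^{-r/\alpha'}\in(1/k,1)$. By (3), the run-length source with parameter $p$ has $h_\alpha\le r$. The infimum is therefore at most $\delta_m(p)$. For $\alpha=\infty$, Theorem 1 shows that it equals $\delta_m(p)$.

For finite $\alpha$, consider any Markov source of order $m$ with $h_\alpha\le r$ and $\delta\le\delta_m(p)$. By (12),

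$$\varphi_m(e^h)\ge\varphi_m(x_m(p))\ge\exp\Big[-\frac{L-F(p)}{1-p}\Big].$$

Lemma 1 and (13) then bound $\sum_sD_s$ by a constant independent of $m$ and of the source. Moreover,

$$\theta=e^{(1-\alpha)h_\alpha}\ge e^{(1-\alpha)r}=p^\alpha>k^{1-\alpha}.$$

Lemma 2 with $\theta_0=p^\alpha$ yields $p_*\ge\tilde p:=p\,(1-Ce^{-\eta m})$ for large $m$. Theorem 1 now gives $\delta\ge\delta_m(\tilde p)$.

The infimum therefore lies between $\delta_m(\tilde p)$ and $\delta_m(p)$. Since $u$ is smooth and positive on $(1/k,1)$, (13) proves the first assertion, after decreasing $\eta$ if necessary.

For the second assertion, fix $t>0$ and $r\in(0,L)$. For large $m$, a source with $L-h\le tk^{-m}$ and $h_\alpha\le r$ exists if $u(e^{-r/\alpha'})<t$. No such source exists if $u(e^{-r/\alpha'})>t$.

As $u$ is continuous and strictly increasing, the infimum of $h_\alpha$ subject to $L-h\le tk^{-m}$ tends to $L$, to $\alpha'\log(1/p)$, or to $0$ in the three stated ranges respectively. Meanwhile $h\to L$ uniformly over these sources. Substitution into $c_\alpha=h(L-h_\alpha)$ completes the proof. ∎
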